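\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{remark}[theorem]{\bf Remark}

\def\bC{\mathbb{C}}
\def\bQ{\mathbb{Q}}
\def\g{\mathfrak{g}}
\def\fs{\mathfrak{s}}
\def\ft{\mathfrak{t}}
\def\fu{\mathfrak{u}}
\def\ff{\mathfrak{f}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ad}{Ad}

\title[Hyperpolar actions are Cohen-Macaulay]
{A classification-free proof that hyperpolar actions on symmetric spaces are Cohen-Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goertsches, Hagh Shenas Noshari, and Mare deduced from Kollross' classification that hyperpolar actions on symmetric spaces of compact type are Cohen-Macaulay. We give a short and uniform proof, obtained by extending a power map of a section equivariantly.
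\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let a compact connected Lie group $K$ act smoothly on a closed manifold $M$. The equivariant cohomology $H^*_K(M)$, which we always take with rational coefficients, is a finitely generated module over the polynomial ring $H^*(BK)$. The action is called {\it equivariantly formal} when this module is free, and {\it Cohen-Macaulay} when its depth equals its Krull dimension. Freeness forces some isotropy group to have full rank. The second condition, studied in \cite{GT} and \cite{GR}, takes its place when no such isotropy group exists.

A {\it section} of an isometric action is a complete connected immersed submanifold that meets every orbit, and always orthogonally. Actions with a flat section are called {\it hyperpolar}. On a symmetric space of compact type they include the transitive actions, those of cohomogeneity one, the isotropy action and, more generally, the Hermann actions, that is, the actions of symmetric subgroups of the isometry group. Our purpose is to give a new proof of the main result of \cite{GHM}:

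\begin{theorem}\label{thm:main}
{\rm (O.~Goertsches, S.~Hagh Shenas Noshari, and A.-L.~Mare)}
Let $M$ be a symmetric space of compact type and $K$ a compact connected Lie group acting hyperpolarly on $M$. Then the action is Cohen-Macaulay.
\end{theorem}

The proof in \cite{GHM}, the only one we know of, starts from A.~Kollross' classification of hyperpolar actions \cite{Ko1}, \cite{Ko2}. It treats Hermann actions case by case, using the equivariant formality of isotropy actions \cite{Go}, quotes \cite{GM} for cohomogeneity one, and shows that the Cohen-Macaulay property is invariant under orbit equivalence. The authors ask at the end of \cite[Sect.~4]{GHM} for a proof without classification. For the special case of isotropy actions, alternatives to the original argument can be found in \cite{CF}, \cite{No}, and \cite{AK}.

Our proof uses none of these results and distinguishes no cases. As in \cite{HPTT} and \cite{GHM}, we write $M=G/H$ and lift the action to $G$. Thus we consider compact connected Lie groups $U$ and $G$, two homomorphisms $\lambda,\rho:U\to G$, and the action
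\begin{equation}\label{action}
u\cdot g=\lambda(u)\,g\,\rho(u)^{-1},\qquad u\in U,\ g\in G.
\end{equation}
Let $b$ be the largest rank of an isotropy group of this action and put
$$n:=\rank G,\qquad r:=\rank U-b,\qquad d:=n-r.$$
Thm.~\ref{thm:main} follows quickly from the next statement, which also gives the ring structure.

\begin{theorem}\label{thm:group}
Assume that $G$ is semisimple and that, for some bi-invariant metric, the normal space to the orbit $U\cdot e$ at the identity $e$ is an abelian subalgebra of $\g$. Then there is an isomorphism of $H^*(BU)$-algebras
\begin{equation}\label{structure}
H^*_U(G)\simeq H^*(BU)/(f_1,\ldots,f_r)\otimes\Lambda(y_1,\ldots,y_d),
\end{equation}
where $f_1,\ldots,f_r$ is a homogeneous regular sequence and the $y_j$ have odd degrees.
\end{theorem}

Here is the idea. The algebra $H^*_U(G)$ is the Koszul homology of $n$ polynomials whose common zero set has codimension $r$, so we need $d$ of them to be redundant. Redundancies are produced by maps $\varphi:G\to G$ satisfying
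\begin{equation}\label{equiv}
\varphi(u\cdot g)=\rho(u)\,\varphi(g)\,\rho(u)^{-1}.
\end{equation}
For a hyperpolar action we get such a map by extending a power map of a section, and localization shows that it produces enough redundancies.

The prototypes of $\varphi$ are the maps $g\mapsto g^k$ studied by H.~Hopf \cite{Ho} and the Cartan map $g\mapsto\sigma(g)^{-1}g$ of an involution $\sigma$. The closest earlier construction is due to T.~P\"uttmann \cite{Pu}, who extended power maps of a closed normal geodesic to equivariant self-maps of a cohomogeneity-one manifold.

Apart from textbook material, we rely on three general results, all stated in Sect.~\ref{sec:general}: the Koszul model of the action (\ref{action}), Borel's localization theorem, and the basic properties of sections. The map $\varphi$ is constructed, and both theorems are proved, in Sect.~\ref{sec:hyper}.

\section{General considerations}\label{sec:general}

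\subsection{The action of $U$ on $G$}
In this subsection the action (\ref{action}) is arbitrary. Write $H^*(G)=\Lambda(x_1,\ldots,x_n)$ and $H^*(BG)=\bQ[p_1,\ldots,p_n]$, where $x_i$ transgresses to $p_i$. Put
$$S:=H^*(BU),\qquad f_i:=\lambda^*p_i-\rho^*p_i\in S,\qquad I:=(f_1,\ldots,f_n)\subset S.$$
The Borel fibration of the action is the pullback along $(B\lambda,B\rho)$ of the diagonal $BG\to BG\times BG$, viewed as a fibration with fiber $G$. The Sullivan model of a pullback \cite[Prop.~15.8]{FHT} therefore gives the following description. It goes back to J.-H.~Eschenburg \cite{Es} and V.~Kapovitch \cite{Ka}; for actions that are not free see \cite[Sect.~3.1]{CF}.

\begin{proposition}\label{model}
The $S$-algebra $H^*_U(G)$ is the cohomology of the Koszul complex $S\otimes\Lambda(x_1,\ldots,x_n)$, with $\partial S=0$ and $\partial x_i=f_i$. The restriction $H^*_U(G)\to H^*(G)$ is induced by reduction modulo $S^{>0}$.
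\end{proposition}

For a graded commutative algebra $B$, let $Q(B):=J/J^2$, where $J$ is the ideal generated by the elements of odd degree. We abbreviate $Q(H^*(G))$ to $Q(G)$. This vector space has the basis $x_1,\ldots,x_n$. The next lemma adapts the classical argument that splits off the Samelson subspace of a Koszul complex, cf.~\cite[Sect.~2.2]{CF}.

\begin{lemma}\label{criterion}
Suppose that a continuous map $\varphi:G\to G$ satisfies (\ref{equiv}) and that $\varphi^*:Q(G)\to Q(G)$ has rank at least $d$. Then $H^*_U(G)$ has the form (\ref{structure}).
\end{lemma}

\begin{proof}
We first show that $I$ has height at least $r$. Choose maximal tori $T_U\subset U$ and $T\subset G$ and an element $g_0\in G$ such that $T$ contains both $\rho(T_U)$ and $g_0^{-1}\lambda(T_U)g_0$. As $H^*(BT_U)$ is a finite extension of $S$, the dimension of $S/I$ is that of the zero set of $I$ in $\ft_U\otimes\bC$. The $p_i$ separate the Weyl group orbits in $\ft\otimes\bC$. Hence this zero set is the union of the finitely many subspaces
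$$\{\xi\in\ft_U\otimes\bC\mid \Ad(g^{-1})\lambda(\xi)=\rho(\xi)\},\qquad g\in g_0N_G(T).$$
Such a subspace is the complexified Lie algebra of the stabilizer of $g$ in $T_U$, so its dimension is at most $b$. Thus the height of $I$ is at least $\rank U-b=r$.

Next we show that $r$ of the $f_i$ generate $I$. Consider the linear surjection
$$\tau:Q(G)\to I/S^{>0}I,\qquad x_i\mapsto f_i.$$
If $\sum a_ix_i$, with $a_i\in S$, is the part of exterior degree one of a Koszul cocycle, then $\sum a_if_i=0$. Consequently $\tau$ annihilates every class of positive degree in the image of $H^*_U(G)\to H^*(G)$. For the action of $U$ on $G$ by conjugation through $\rho$, the differential in Prop.~\ref{model} vanishes, so every class in $H^*(G)$ has an equivariant extension. By (\ref{equiv}), every class in $\varphi^*H^*(G)$ then has an equivariant extension for the action (\ref{action}). It follows that $\tau\circ\varphi^*=0$, whence $\dim_\bQ I/S^{>0}I\le n-d=r$. By Nakayama's lemma, at most $r$ of the $f_i$ are needed to generate $I$, and by Krull's height theorem exactly $r$ are.

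We may thus renumber so that $I=(f_1,\ldots,f_r)$. This ideal has height $r$ in a polynomial ring, so $f_1,\ldots,f_r$ is a regular sequence. Write $f_{r+j}=\sum_{i\le r}a_{ji}f_i$ with homogeneous coefficients and set $y_j:=x_{r+j}-\sum_{i\le r}a_{ji}x_i$. Then $\partial y_j=0$, and our complex is the tensor product of $\Lambda(y_1,\ldots,y_d)$ with the Koszul complex of $f_1,\ldots,f_r$. The cohomology of the latter is $S/I$.
\end{proof}

We will bound the rank of $\varphi^*$ by counting non-zero eigenvalues. Like the Lefschetz number, these can be computed on the fixed point set of a torus.

\begin{lemma}\label{local}
Let a torus $A$ act on $G$ by conjugation through a homomorphism $A\to G$, and let $Z:=G^A$ be the centralizer of its image. If $\varphi:G\to G$ is continuous and $A$-equivariant, then the endomorphisms it induces on $Q(G)$ and $Q(Z)$ have the same characteristic polynomial.
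\end{lemma}

\begin{proof}
Let $R:=H^*(BA)$ and let $F$ be its field of fractions. By Prop.~\ref{model}, $H^*_A(G)=R\otimes\Lambda(x_1,\ldots,x_n)$, so $Q(H^*_A(G))$ is a graded free $R$-module with basis $x_1,\ldots,x_n$. The map $\varphi^*$ acts on it $R$-linearly and preserves degrees. Hence its characteristic polynomial $P$ has coefficients in $R^0=\bQ$. Reducing modulo $R^{>0}$, we see that $P$ is the characteristic polynomial on $Q(G)$.

Borel's localization theorem \cite[Ch.~3]{AP} says that restriction to the fixed point set is an isomorphism $F\otimes_RH^*_A(G)\to F\otimes_\bQ H^*(Z)$. This isomorphism respects products and the parity of degrees, and it commutes with $\varphi^*$. It therefore identifies $F\otimes_RQ(H^*_A(G))$ with $F\otimes_\bQ Q(Z)$, and $P$ is also the characteristic polynomial on $Q(Z)$.
\end{proof}

\subsection{Sections}
For an isometric action of a compact Lie group $U$, we denote by $\nu_p$ the normal space at $p$ to the orbit $U\cdot p$. The {\it polar group} $\Pi$ of a section $\Sigma$ is the stabilizer of $\Sigma$ in $U$ modulo the subgroup fixing $\Sigma$ pointwise. The following facts are elementary consequences of the slice theorem, see \cite{PT} or \cite[Prop.~1.3]{GZ}.

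\begin{proposition}\label{polar}
Let $\Sigma$ be a section of an isometric action of a compact Lie group $U$ on a closed connected Riemannian manifold.

(a) $\Sigma$ is totally geodesic, and $T_s\Sigma=\nu_s$ if $s\in\Sigma$ lies on a principal orbit.

\noindent If $\Sigma$ is compact and embedded, then moreover:

(b) $\Pi$ is finite and $(U\cdot s)\cap\Sigma=\Pi\cdot s$ for all $s\in\Sigma$.

(c) For all $s\in\Sigma$, the representation of $U_s$ on $\nu_s$ has the section $T_s\Sigma$ with polar group $\Pi_s$, and the natural map $T_s\Sigma/\Pi_s\to\nu_s/U_s$ is a bijective isometry.
\end{proposition}

\begin{corollary}\label{fixed}
If $\Sigma$ is compact and embedded, then $(\nu_s)^{U_s}=(T_s\Sigma)^{\Pi_s}$ for all $s\in\Sigma$.
\end{corollary}

\begin{proof}
A vector fixed by $U_s$ is an orbit, so it lies in $T_s\Sigma$, and it is fixed by $\Pi_s$. Conversely, let $v\in T_s\Sigma$ be fixed by $\Pi_s$. By (c), the $U_s$-orbits of $v$ and $-v$ are at distance $2|v|$. Thus $|hv+v|\ge2|v|$ for all $h\in U_s$, which forces $hv=v$.
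\end{proof}

\section{Hyperpolar actions}\label{sec:hyper}

We now assume the hypotheses of Thm.~\ref{thm:group}. All tangent spaces of $G$ are identified with $\g$ by left translation. Then the differential of the action of $u\in U$ is $\Ad(\rho(u))$, and
\begin{equation}\label{normal}
\nu_g=\{\Ad(g^{-1})\lambda(\xi)-\rho(\xi)\mid\xi\in\fu\}^\perp.
\end{equation}

\subsection{The power map}
We may assume that the metric is the negative $\kappa$ of the Killing form. Indeed, the given metric is $\kappa(D\,\cdot\,,\cdot)$, where $D$ is a positive scalar on each simple ideal of $\g$. Passing to $\kappa$ replaces $\nu_e$ by $D\nu_e$, which is still abelian because $[Dx,Dy]=D^2[x,y]$. This choice of metric makes the sections compact, as was shown in \cite[Sect.~2]{HPTT}. We include the argument.

\begin{lemma}\label{torus}
{\rm (E.~Heintze, R.~Palais, C.-L.~Terng, and G.~Thorbergsson)}
The subgroup $\Sigma:=\exp\nu_e$ is a closed subtorus of $G$ and a section of the action.
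\end{lemma}

\begin{proof}
Put $\fs:=\nu_e$ and let $T$ be a maximal torus of $G$ containing $\Sigma$. Any $g\in T$ centralizes $\fs$, so $\fs\subset\nu_g$ by (\ref{normal}). In particular $\Sigma$ is orthogonal to the orbits. It meets all of them, since a shortest geodesic from $U\cdot e$ to another orbit can be moved by $U$ so as to start at $e$.

At the points $g$ of $T\cap(U\cdot e)$ we have $\nu_g=\fs\subset\ft$ for dimension reasons. This intersection is therefore transverse, and it is a compact submanifold of $T$ whose tangent spaces all equal $\ff:=\ft\cap\fs^\perp$. Its component through $e$ is $\exp\ff$, which is thus closed. So $\ff$ is spanned by vectors of the lattice $\{y\in\ft\mid\exp(2\pi y)=e\}$. Since $\kappa$ takes integer values on this lattice, the orthogonal complement $\fs$ of $\ff$ in $\ft$ is spanned by lattice vectors too. Hence $\Sigma$ is closed.
\end{proof}

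Among the isotropy groups of rank $b$ choose one that is minimal under inclusion. After conjugation it is $U_{s_0}$ with $s_0\in\Sigma$. Replacing $\lambda$ by $s_0^{-1}\lambda s_0$ amounts to transporting the action by the isometry $g\mapsto s_0^{-1}g$, which preserves $\Sigma$. We may therefore assume that
\begin{equation}\label{minimal}
\mbox{$U_e$ is minimal among the isotropy groups of rank $b$.}
\end{equation}
From now on we use only (\ref{minimal}) and the fact that the subtorus $\Sigma$, with Lie algebra $\fs$, is a section. (The new $\nu_e$ may be larger than $\fs$.) Let $\Pi$ be the polar group of $\Sigma$ and $m$ its order.

\begin{proposition}\label{power}
There is a continuous map $\varphi:G\to G$ which satisfies (\ref{equiv}) and such that $\varphi(s)=\varphi(e)\,s^{m^2}$ for all $s\in\Sigma$.
\end{proposition}

\begin{proof}
If $u\in U$ represents $w\in\Pi$, then
$$(w\cdot t)^{-1}(w\cdot s)=\rho(u)\,t^{-1}s\,\rho(u)^{-1}\qquad\mbox{for all }s,t\in\Sigma.$$
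So conjugation by $\rho(u)$ restricts to an automorphism $\bar w$ of $\Sigma$ that depends only on $w$. Define $\chi:\Sigma\to\Sigma$ by
$$\chi(s):=\prod_{w'\in\Pi}\left((w'\cdot e)^{-1}s\right)=\chi(e)\,s^m.$$
Substituting $ww'$ for $w'$ in the product gives
\begin{equation}\label{chi}
\chi(w\cdot s)=\bar w(\chi(s)).
\end{equation}

We claim that $\rho(U_s)$ centralizes $\chi(s)^m$. Write $\chi(s)=\exp y$ with $y\in\fs$. By (\ref{chi}), $\exp\bar w(y)=\chi(s)$ for all $w\in\Pi_s$, and so
$$\chi(s)^m=\exp v,\qquad\mbox{where}\quad v:=[\Pi:\Pi_s]\sum_{w\in\Pi_s}\bar w(y).$$
The vector $v$ is fixed by $\Pi_s$, hence by $\Ad(\rho(U_s))$ according to Cor.~\ref{fixed}. This proves the claim.

Now set
$$\varphi(u\cdot s):=\rho(u)\,\chi(s)^m\rho(u)^{-1},\qquad u\in U,\ s\in\Sigma.$$
For this to be well defined we need $\chi(u\cdot s)^m=\rho(u)\chi(s)^m\rho(u)^{-1}$ whenever $s$ and $u\cdot s$ both lie in $\Sigma$. By Prop.~\ref{polar} (b), such a $u$ is of the form $u'h$, where $u'$ stabilizes $\Sigma$ and $h\in U_s$. The required identity follows from the claim and (\ref{chi}). Finally, $\varphi$ is continuous because $U\times\Sigma\to G$ is a surjection of compact Hausdorff spaces, and thus a quotient map.
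\end{proof}

\subsection{The fixed point set of a maximal isotropy torus}
Let $A$ be a maximal torus of $U_e$, so that $\dim A=b$. Since $\lambda=\rho$ on $U_e$, the torus $A$ acts on $G$ by conjugation. Its fixed point set $Z$ is the centralizer of the torus $\rho(A)$, hence a connected subgroup of rank $n$. Let $E$ be the identity component of $\Sigma\cap Z$.

\begin{lemma}\label{cover}
The torus $E$ has dimension $d$, and the restriction $H^1(Z)\to H^1(E)$ is surjective.
\end{lemma}

\begin{proof}
Let $C$ be the centralizer of $A$ in $U$. The group $C/A$ is connected, has rank $r$, and acts on $Z$. This action is locally free: by the definition of $b$, the torus $A$ is maximal in $U_z$ for every $z\in Z$, so it is the identity component of $C\cap U_z$. Since $E$ is orthogonal to the orbits, the map
$$\pi:C/A\times E\to Z,\qquad(cA,s)\mapsto c\cdot s$$
is an immersion.

We check that the two sides have the same dimension. Taking $A$-fixed vectors in $\g=T_e(U\cdot e)\oplus\nu_e$ gives $T_eZ=T_e(C\cdot e)\oplus(\nu_e)^A$. If $v\in(\nu_e)^A$ is small, then by the slice theorem the isotropy group of $\exp v$ is the stabilizer of $v$ in $U_e$. It contains $A$, so by (\ref{minimal}) it is all of $U_e$. Cor.~\ref{fixed} now shows that $v\in\fs$. Thus $(\nu_e)^A=\fs\cap\g^A=T_eE$, as required.

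Consequently $\pi$ is a finite covering. A connected finite covering of a compact connected Lie group induces an isomorphism in rational cohomology, so $H^*(Z)\simeq H^*(C/A)\otimes H^*(E)$. This gives the surjectivity, and a comparison of total Betti numbers yields $2^n=2^r\cdot2^{\dim E}$.
\end{proof}

Both theorems now follow.

\medskip

\noindent{\it Proof of Thm.~\ref{thm:group}.}
The map $\varphi$ of Prop.~\ref{power} commutes with the action of $A$, by (\ref{equiv}). In particular it preserves $Z$, and $\varphi(e)\in Z$. As $Z$ is connected, the restriction $\varphi:E\to Z$ is homotopic to $s\mapsto s^{m^2}$. By Lemma \ref{cover}, $\varphi^*$ therefore acts as multiplication by $m^2$ on a $d$-dimensional quotient of $H^1(Z)$, and $H^1(Z)$ is the degree one part of $Q(Z)$. By Lemma \ref{local}, $m^2$ is an eigenvalue of $\varphi^*$ on $Q(G)$ of algebraic multiplicity at least $d$. So $\varphi^*$ has rank at least $d$ on $Q(G)$, and Lemma \ref{criterion} applies. \hfill$\square$

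\medskip

\noindent{\it Proof of Thm.~\ref{thm:main}.}
Let $G$ be the identity component of the isometry group of $M$. It is compact and semisimple, and $K$ acts through a homomorphism $\lambda:K\to G$. Choose a point $o$ of a flat section that lies on a principal orbit, and write $M=G/H$ with $H=G_o$. The metric of $M$ is induced by a bi-invariant metric on $G$, and the plane spanned by orthonormal vectors $x,y\in T_oM=\mathfrak{h}^\perp$ has curvature $|[x,y]|^2$. By Prop.~\ref{polar} (a) and flatness, the normal space $\nu_o=(\lambda(\mathfrak{k})+\mathfrak{h})^\perp$ is abelian.

Let $H_0$ be the identity component of $H$ and let $U:=K\times H_0$ act on $G$ by $(k,h)\cdot g=\lambda(k)gh^{-1}$. The normal space at $e$ is again $(\lambda(\mathfrak{k})+\mathfrak{h})^\perp$. By Thm.~\ref{thm:group},
$$N:=H^*_K(G/H_0)\simeq H^*_U(G)$$
is free of finite rank over a complete intersection of dimension $b$. It is thus a Cohen-Macaulay $H^*(BU)$-module of dimension $b$.

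Now $N$ is also finitely generated over the subring $H^*(BK)$, and of the same dimension, which can be read off the Poincar\'e series. Choose homogeneous $\theta_1,\ldots,\theta_b\in H^{>0}(BK)$ such that $N/(\theta_1,\ldots,\theta_b)N$ is finite dimensional. They form a system of parameters of the Cohen-Macaulay $H^*(BU)$-module $N$, hence an $N$-regular sequence, see \cite[Sect.~2.1]{BH}. Averaging over the finite group $H/H_0$ exhibits $H^*_K(M)=N^{H/H_0}$ as a direct summand of the $H^*(BK)$-module $N$. So $\theta_1,\ldots,\theta_b$ is a regular sequence on $H^*_K(M)$ as well, with finite dimensional quotient. The depth and the Krull dimension of $H^*_K(M)$ are therefore both equal to $b$. \hfill$\square$

\begin{remark}
{\rm The proof shows that $H^*_K(M)$ is free of finite rank over $\bQ[\theta_1,\ldots,\theta_b]$, so it is Cohen-Macaulay as a ring too. If some isotropy group has the same rank as $K$, then $b=\rank K$ and $H^*_K(M)$ is free over $H^*(BK)$. For $K=H_0$ one recovers the theorem of \cite{Go} on isotropy actions.}
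\end{remark}

\end{document}
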